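\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Siegel disks bounded by pseudo circles]{A short construction of relatively compact Siegel disks bounded by pseudo circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ch\'eritat's theorem that an injective holomorphic map can have a relatively compact Siegel disk whose boundary is a pseudo circle. We build the disk first, and obtain the map at the end by compactness. The crooked curves that are needed are constructed explicitly.
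\end{abstract}

\maketitle

\section{Introduction}

Handel \cite{handel} realized the pseudo circle as a minimal set of a smooth diffeomorphism of the plane. Herman \cite{herman} obtained a diffeomorphism of the sphere that is holomorphic on one side of an invariant pseudo circle. In \cite{cheritat}, Ch\'eritat made the map holomorphic across the pseudo circle, by combining Runge's theorem with a renormalization scheme of P\'erez-Marco \cite{ricardo}. Biswas \cite{biswas} later applied these techniques to hedgehogs. The purpose of this note is to give a simpler proof of Ch\'eritat's result.

\begin{theorem}[Ch\'eritat]\label{thm:main}
Let $R>1$ and $U=\{z\in\C : |z|<R\}$. There is an injective holomorphic map $f:U\to\C$ with $f(0)=0$ that has a Siegel disk $\Delta$ at $0$ such that $\overline\Delta\subset U$ and $\partial\Delta$ is a pseudo circle.
\end{theorem}

The proof uses textbook facts only, and no statement from the articles above. Some additional properties of the examples are given in the conclusion.

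\section{The simplification}

\subsection{The tools}

Besides the Riemann mapping theorem and the local existence of flows, we use three classical results.

\begin{theorem*}[Runge]
A holomorphic function on a simply connected domain of $\C$ is a locally uniform limit of polynomials.
\end{theorem*}

\begin{theorem*}[Koebe, see \cite{duren}]
Given $\lambda\neq0$, the injective holomorphic maps $f:U\to\C$ with $f(0)=0$ and $f'(0)=\lambda$ form a compact set for locally uniform convergence.
\end{theorem*}

\begin{theorem*}[see {\cite[Chapter IV]{nadler}}]
The non-empty compact connected subsets of a compact metric space form a compact set for the Hausdorff distance.
\end{theorem*}

\subsection{Comments on earlier work}

We keep two ideas from \cite{cheritat}. The first is Ch\'eritat's own: approximate a Riemann map by entire functions without critical points, so that the rotation vector field pulls back to an entire vector field. The second goes back to Anosov and Katok \cite{AK}: change the conjugacy by a map that commutes with the current rational rotation, then change the rotation. The proof becomes shorter for two reasons.

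First, the induction does not produce a convergent sequence of maps. All it retains of the dynamics is an arc of permitted multipliers. At the end we pick one multiplier, and Koebe's theorem and the Schwarz lemma give the map and its linearization. This replaces the tower of renormalizations on the cylinder, the infinite composition of flows with its convergence conditions, and Carath\'eodory's kernel theorem.

Second, we treat crookedness as a property of a single set, which passes to its subsets and to a neighborhood. It is then enough to put each new annulus anywhere near a crooked curve. We need no crooked embeddings of one chain in another, no winding numbers in chains and no boundary extension of Riemann maps. Two inputs that \cite{cheritat} quotes, namely Handel's symmetric crooked curves and the theorem that nested crooked chains define a pseudo circle, are replaced by short direct arguments.

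The topological ingredients have precedents. The stability of crookedness underlies the genericity of hereditarily indecomposable continua, due to Mazurkiewicz and refined by Bing \cite{bing}. The recursion in Lemma~\ref{lem:zigzag} is a variant of the classical one for the pseudo arc, see \cite{LM}. Similar periodic functions appear in \cite{BCJ,CO}, and in \cite{BCJ} they are turned into curves by a shear, as in Lemma~\ref{lem:curve}.

\section{Terminology}

We write $\D$ for the open unit disk and $\T$ for the unit circle. An \emph{arc} of $\T$ always has positive length. A \emph{continuum} is a non-empty compact connected subset of $\C$.

Let $f:U\to\C$ be holomorphic, with $f(0)=0$ and with a multiplier $f'(0)\in\T$ that is not a root of unity. If $f$ is linearizable at $0$, its \emph{Siegel disk} is the largest domain containing $0$ on which $f$ is conformally conjugate to a rotation of a disk.

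\section{The construction}

The disk $U=R\D$ is fixed from now on.

\subsection{The objects}

An entire function $\psi$ is \emph{admissible} if
\begin{itemize}
\item $\psi(0)=0$ and $\psi'$ has no zero in $\C$,
\item the local inverse $h$ of $\psi$ that fixes $0$ extends holomorphically to a disk centered at $0$ of radius greater than $1$.
\end{itemize}
We call $h$ the \emph{branch} of $\psi$. It is injective, since $\psi\circ h=\id$.

Let $\Lambda(\psi)$ be the set of $\lambda\in\T$ for which there is an injective holomorphic map $f$, defined on a neighborhood of $\overline U$, such that
\begin{equation}\label{eq:conj}
f(0)=0,\qquad \psi\circ f=\lambda\psi .
\end{equation}
For instance $\Lambda(\id)=\T$. Equation \eqref{eq:conj} gives $f'(0)=\lambda$, and $f(h(z))=h(\lambda z)$ near $0$. If $h(\D)\subset U$, this identity extends to $\D$, so that $f$ preserves $h(\D)$.

\subsection{Moving the multiplier}

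\begin{lemma}\label{lem:open}
If $\psi$ is admissible, then $\Lambda(\psi)$ is open in $\T$.
\end{lemma}

\begin{proof}
Let $\lambda$ and $f$ be as in \eqref{eq:conj}. The vector field $i\psi/\psi'$ is entire and vanishes at $0$. For small real $t$, its flow $\Phi_t$ is defined, holomorphic and injective on a neighborhood of the compact set $f(\overline U)$. It fixes $0$ and satisfies $\psi\circ\Phi_t=e^{it}\psi$. The map $\Phi_t\circ f$ shows that $e^{it}\lambda\in\Lambda(\psi)$.
\end{proof}

\subsection{Moving the boundary}

The next lemma is our form of Ch\'eritat's approximation step.

\begin{lemma}\label{lem:runge}
Let $\mu$ be a root of unity, $\Gamma$ a Jordan curve surrounding $0$ with $\mu\Gamma=\Gamma$, and $V$ an open neighborhood of $\Gamma$. There is an admissible function $B$ with $B(\mu z)=\mu B(z)$ whose branch $b$ satisfies $b(\T)\subset V$.
\end{lemma}

\begin{proof}
Let $W$ be the inside of $\Gamma$ and $\phi:W\to\D$ a Riemann map fixing $0$. By uniqueness, $\phi(\mu z)=\mu\phi(z)$. So $\phi'$ is invariant under $z\mapsto\mu z$. A holomorphic logarithm of $\phi'$ is invariant too, since this rotation fixes $0$. Approximate this logarithm by polynomials $p_k$ using Runge's theorem. After averaging over the powers of $\mu$, we have $p_k(\mu z)=p_k(z)$. The entire functions
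\[
B_k(z)=\int_0^z e^{p_k(w)}\,dw
\]
have no critical point, satisfy $B_k(\mu z)=\mu B_k(z)$, and tend to $\phi$ locally uniformly on $W$.

Fix $\rho<\rho'<1$, with $\rho$ so close to $1$ that $\phi^{-1}(\rho\T)\subset V$. The maps $B_k\circ\phi^{-1}$ fix $0$ and tend to the identity locally uniformly on $\D$. By Rouch\'e's theorem, for large $k$ they have holomorphic right inverses $\chi_k$ on $\rho'\D$, which fix $0$ and tend uniformly to the identity. Take $B=B_k/\rho$ with $k$ large. Its branch is $b(z)=\phi^{-1}(\chi_k(\rho z))$.
\end{proof}

\subsection{Pseudo circles}

A continuum $K$ is \emph{hereditarily indecomposable} if no continuum contained in $K$ is the union of two strictly smaller continua. It is \emph{circularly chainable} if it has covers by relatively open sets $(e_j)_{j\in\Z/m\Z}$, $m\geq4$, of arbitrarily small diameter, such that $e_i$ meets $e_j$ exactly when $i-j\in\{-1,0,1\}$. A \emph{pseudo circle} is a continuum that has both properties and separates the plane. Bing \cite{bing} constructed one from nested crooked chains, and Fearnley \cite{fearnley} proved that any two are homeomorphic. We will check the definition directly.

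Call a set $X\subset\C$ \emph{$\epsilon$-crooked} if, whenever two continua contained in $X$ meet, one of them lies in the open $\epsilon$-neighborhood of the other. Subsets of $X$ are then $\epsilon$-crooked as well.

\begin{lemma}\label{lem:crooked}
\textup{(a)} A continuum that is $\epsilon$-crooked for every $\epsilon>0$ is hereditarily indecomposable.

\textup{(b)} A compact $\epsilon$-crooked set $X$ has an $\epsilon$-crooked neighborhood.
\end{lemma}

\begin{proof}
(a) Two subcontinua whose union is connected must meet. Letting $\epsilon$ tend to $0$, we see that one of them contains the other.

(b) Otherwise, for every $k$, the $1/k$-neighborhood of $X$ contains continua $P_k,Q_k$ that meet, with points $x_k\in P_k$ and $y_k\in Q_k$ such that $\dist(x_k,Q_k)\geq\epsilon$ and $\dist(y_k,P_k)\geq\epsilon$. Along a subsequence these four objects converge. The limits of $P_k$ and $Q_k$ are continua in $X$ that meet, and both inequalities persist. This is a contradiction.
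\end{proof}

\subsection{Symmetric crooked curves}

For a continuous real function $g$, we write $|g[s,t]|$ for the length of the interval $g([s,t])$. The following function will be the angular coordinate of our curves.

\begin{lemma}\label{lem:zigzag}
For every integer $n\geq1$ there is a continuous function $g:\R\to\R$ with $g(t+1)=g(t)+1$ such that, for all $s\leq m\leq t$,
\begin{equation}\label{eq:g}
\max\big(|g[s,m]|,\,|g[m,t]|\big)\ \geq\ \min\big(|g[s,t]|-2,\ n-1\big).
\end{equation}
\end{lemma}

\begin{proof}
An \emph{$n$-zigzag} is a continuous map $c:[0,1]\to[0,n]$ with $c(0)=0$ and $c(1)=n$ such that, for all $s\leq m\leq t$ in $[0,1]$,
\begin{equation}\label{eq:c}
\max\big(|c[s,m]|,\,|c[m,t]|\big)\ \geq\ |c[s,t]|-2 .
\end{equation}
The identity is a $1$-zigzag. Given an $n$-zigzag $c$, set
\[
g(t)=c(2t)\ \text{ on }[0,\tfrac12],\qquad
g(t)=n-\tfrac{n-1}{n}\,c(2t-1)\ \text{ on }[\tfrac12,1],
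\]
and extend by $g(t+1)=g(t)+1$. Thus $g$ goes from $0$ up to $n$, down to $1$, up to $n+1$, and so on. It suffices to prove \eqref{eq:g} for this $g$. Indeed, $t\mapsto g(3t/2)$ maps $[0,1]$ into $[0,n+1]$, so \eqref{eq:g} makes it an $(n+1)$-zigzag, and the induction continues.

Let $[\alpha,\beta]=g([s,t])$. We may assume $\alpha<\beta$. Take a shortest subinterval of $[s,t]$ with the same image. If it does not contain $m$, it lies in $[s,m]$ or in $[m,t]$, and \eqref{eq:g} is clear. Otherwise we may replace $[s,t]$ by it, so that
\[
\alpha<g<\beta\quad\text{on }(s,t).
\]
If $(s,t)$ contains no point of $\frac12\Z$, then on $[s,t]$ the function $g$ is a reparameterized piece of $c$ followed by an affine map of slope at most $1$ in absolute value. So \eqref{eq:g} follows from \eqref{eq:c}.

In the remaining case $(s,t)$ contains $k+\frac12$ or $k+1$ for some $k\in\Z$. By construction,
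\[
g\leq g(k+\tfrac12)=k+n\ \text{ on }(-\infty,k+1],\qquad
g\geq g(k+1)=k+1\ \text{ on }[k+\tfrac12,+\infty).
\]
If $k+\frac12\in(s,t)$, then $\beta>k+n$, so the value $\beta$ is taken to the right of $k+1$. If $k+1\in(s,t)$, then $\alpha<k+1$, so the value $\alpha$ is taken to the left of $k+\frac12$. Hence both points lie in $(s,t)$ and both conclusions hold. Now if $m\leq k+\frac12$, then $g([m,t])\supset[k+1,k+n]$. If $m>k+\frac12$, then $g([s,m])\supset[\alpha,k+n]$. Both intervals have length at least $n-1$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $\mu$ be a root of unity, $r>1$ and $\epsilon>0$. The annulus $\{1<|z|<r\}$ contains an $\epsilon$-crooked Jordan curve $\Gamma$ that surrounds $0$ and satisfies $\mu\Gamma=\Gamma$.
\end{lemma}

\begin{proof}
Choose a positive integer $N$ with $\mu^N=1$ and $4\pi\sqrt r/N<\epsilon/2$. Take $g$ from Lemma~\ref{lem:zigzag} with $n=N+1$, and set
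\[
\gamma_\delta(t)=\sqrt r\,\exp\Big(\frac{2\pi i}{N}\,g(t)+\delta\big(g(t)-t\big)\Big),\qquad t\in\R .
\]
The function $g(t)-t$ has period $1$, so it is bounded. Fix $\delta>0$ so small that $\Gamma=\gamma_\delta(\R)$ lies in the annulus and $|\gamma_\delta-\gamma_0|<\epsilon/4$. We have $\gamma_\delta(t+1)=e^{2\pi i/N}\gamma_\delta(t)$, so $\gamma_\delta$ has period $N$ and $\mu\Gamma=\Gamma$. The modulus of $\gamma_\delta(t)$ determines $g(t)-t$, and its argument determines $g(t)$ modulo $N$. Together they determine $t$ modulo $N$. So $\Gamma$ is a Jordan curve, and it winds once around $0$.

Two continua in $\Gamma$ that meet can be written $\gamma_\delta(I)$ and $\gamma_\delta(J)$, where $I$ and $J$ are compact intervals with a common point $m$. Let $[s,t]=I\cup J$. Each of $[s,m]$ and $[m,t]$ lies in $I$ or in $J$. By \eqref{eq:g}, after exchanging $I$ and $J$ if necessary, either $g(I)$ has length at least $N$, or every point of $g(J)$ is within distance $2$ of $g(I)$. In the first case $\gamma_0(I)$ is the whole circle $\sqrt r\,\T$. So in both cases every point of $\gamma_0(J)$ is within distance $4\pi\sqrt r/N$ of $\gamma_0(I)$. Therefore $\gamma_\delta(J)$ lies in the open $\epsilon$-neighborhood of $\gamma_\delta(I)$.
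\end{proof}

\subsection{Assembling the pieces}

We now prove Theorem~\ref{thm:main}.

\medskip\noindent\textbf{The induction.}
We construct admissible functions $\psi_n$, closed arcs $L_n\subset\Lambda(\psi_n)$, and radii $r_n>1$ such that the branch $h_n$ of $\psi_n$ is defined on a neighborhood of $r_n\overline\D$. Write
\[
D_n=h_n(\D),\qquad E_n=h_n(r_n\D),\qquad A_n=\overline{E_n}\setminus D_n .
\]
The closed annulus $A_n$ is the union of its \emph{spokes} $h_n([1,r_n]\zeta)$, $\zeta\in\T$. For $n\geq1$ we require:
\begin{itemize}
\item[(i)] $\overline{D_{n-1}}\subset D_n$ and $E_n\subset E_{n-1}$;
\item[(ii)] $A_n$ is $1/n$-crooked and its spokes have diameter less than $1/n$;
\item[(iii)] $L_n\subset L_{n-1}$, and $L_n$ contains no $n$-th root of unity.
\end{itemize}

Start with $\psi_0=\id$, any $r_0\in(1,R)$ and any closed arc $L_0$. Suppose that step $n-1$ is done, and pick a root of unity $\mu$ in the interior of $L_{n-1}$. The map $h_{n-1}$ is injective and uniformly continuous on $r_{n-1}\overline\D$. So Lemma~\ref{lem:curve}, with $r=r_{n-1}$ and $\epsilon$ small, gives a curve $\Gamma=\mu\Gamma$ such that $h_{n-1}(\Gamma)$ is $1/n$-crooked. By Lemma~\ref{lem:crooked}(b), $\Gamma$ has an open neighborhood $V\subset\{1<|z|<r_{n-1}\}$ such that $h_{n-1}(V)$ is $1/n$-crooked.

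Take $B$ and $b$ from Lemma~\ref{lem:runge}, and $r_n>1$ so close to $1$ that $b$ is defined on $\{1\leq|z|\leq r_n\}$ and maps it into $V$. The bounded domains $b(\D)$ and $b(r_n\D)$ contain $0$ and have their boundaries in $V$. Hence $\overline\D\subset b(\D)$ and $b(r_n\overline\D)\subset r_{n-1}\D$. It follows that
\[
\psi_n=B\circ\psi_{n-1}
\]
is admissible, with branch $h_n=h_{n-1}\circ b$, and that (i) holds. Since $A_n\subset h_{n-1}(V)$, we get (ii) by moving $r_n$ closer to $1$.

Finally, $\psi_{n-1}\circ f=\mu\psi_{n-1}$ implies $\psi_n\circ f=\mu\psi_n$, because $B(\mu z)=\mu B(z)$. So $\mu\in\Lambda(\psi_n)$. By Lemma~\ref{lem:open}, the set $\Lambda(\psi_n)\cap L_{n-1}$ is a neighborhood of $\mu$ in $\T$. It therefore contains a closed arc $L_n$ satisfying (iii).

\medskip\noindent\textbf{The disk.}
Let $\Delta=\bigcup_n D_n$ and $K=\partial\Delta$. By (i), $\Delta$ is a simply connected domain, and $\overline{D_n}\subset\Delta\subset E_n$ for every $n$. In particular $\overline\Delta\subset r_0\overline\D\subset U$ and $K\subset A_n$. As the boundary of a bounded simply connected domain, $K$ is a continuum that separates the plane. By (ii) and Lemma~\ref{lem:crooked}(a), it is hereditarily indecomposable.

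Every spoke of $A_n$ begins in $\Delta$ and ends outside $\Delta$, so it meets $K$. Thus the continuous map $\psi_n/|\psi_n|:K\to\T$ is onto. Its fibers lie in spokes, so they have diameter less than $1/n$. By compactness, the same is true of the preimages of all sufficiently short arcs. Cover $\T$ by short open arcs, each meeting just its two neighbors. Their preimages intersect in the same pattern, since the map is onto. So $K$ is circularly chainable, and it is a pseudo circle.

\medskip\noindent\textbf{The map.}
Pick $\lambda\in\bigcap_n L_n$. By (iii) it is not a root of unity. For each $n$, since $\lambda\in\Lambda(\psi_n)$ and $D_n\subset U$, there is an injective holomorphic map $f_n:U\to\C$ with
\[
f_n(0)=0,\qquad f_n'(0)=\lambda,\qquad f_n(D_n)=D_n .
\]
By Koebe's theorem, a subsequence converges to an injective holomorphic map $f:U\to\C$ with $f(0)=0$ and $f'(0)=\lambda$.

Let $w\notin\Delta$. For $m\geq n$ the map $f_m$ omits the value $w$ on $D_n$, and by Hurwitz's theorem so does $f$. Hence $f(\Delta)\subset\Delta$. Since $|\lambda|=1$, the Schwarz lemma shows that a Riemann map of $\Delta$ fixing $0$ conjugates $f$ to $z\mapsto\lambda z$.

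So $f$ has a Siegel disk $\Delta'\supset\Delta$. In the linearizing coordinate of $\Delta'$, the domain $\Delta$ contains $0$ and is invariant under an irrational rotation, so it is a round disk. If $\Delta\neq\Delta'$, then $K$ is a Jordan curve, which is impossible because a Jordan curve is the union of two smaller continua. Thus $\Delta$ is the Siegel disk of $f$.\qed

\section{Conclusion}

The radius $R$ can be as large as we like. The pseudo circle lies in $\{1<|z|\leq r_0\}$, where $r_0$ can be as close to $1$ as we like.

The proof also shows that, for fixed $R$, the multipliers $f'(0)$ of the maps in Theorem~\ref{thm:main} form a residual subset of $\T$. Indeed, the induction still works if an opponent replaces $L_{n-1}$ by an arbitrary closed subarc before each step, and every point of $\bigcap_n L_n$ is such a multiplier. By the Banach--Mazur theorem \cite[Chapter 6]{oxtoby}, a set is residual if the second player in this game of nested arcs can force the intersection to lie in it.

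The argument does not exhibit any explicit rotation number. It also does not address the question, raised in \cite{cheritat}, of whether $f$ can be entire.

\begin{thebibliography}{Han82}

\bibitem[AK70]{AK}
D.~V. Anosov and A.~B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

\bibitem[BCJ15]{BCJ}
F.~B\'eguin, S.~Crovisier and T.~J\"ager, \emph{A dynamical decomposition of the torus into pseudo-circles}, arXiv:1508.07022.

\bibitem[Bin51]{bing}
R.~H. Bing, \emph{Concerning hereditarily indecomposable continua}, Pacific J. Math. \textbf{1} (1951), 43--51.

\bibitem[Bis10]{biswas}
K.~Biswas, \emph{Positive area and inaccessible fixed points for hedgehogs}, arXiv:1010.4496.

\bibitem[Ch\'e11]{cheritat}
A.~Ch\'eritat, \emph{Relatively compact Siegel disks with non-locally connected boundaries}, Math. Ann. \textbf{349} (2011), 529--542; arXiv:0906.1048.

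\bibitem[CO23]{CO}
J.~\v{C}in\v{c} and P.~Oprocha, \emph{Parameterized family of annular homeomorphisms with pseudo-circle attractors}, arXiv:2305.06467.

\bibitem[Dur83]{duren}
P.~L. Duren, \emph{Univalent functions}, Springer, 1983.

\bibitem[Fea70]{fearnley}
L.~Fearnley, \emph{The pseudo-circle is unique}, Trans. Amer. Math. Soc. \textbf{149} (1970), 45--64.

\bibitem[Han82]{handel}
M.~Handel, \emph{A pathological area preserving $C^\infty$ diffeomorphism of the plane}, Proc. Amer. Math. Soc. \textbf{86} (1982), 163--168.

\bibitem[Her86]{herman}
M.~R. Herman, \emph{Construction of some curious diffeomorphisms of the Riemann sphere}, J. London Math. Soc. (2) \textbf{34} (1986), 375--384.

\bibitem[LM10]{LM}
W.~Lewis and P.~Minc, \emph{Drawing the pseudo-arc}, Houston J. Math. \textbf{36} (2010), 905--934.

\bibitem[Nad92]{nadler}
S.~B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

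\bibitem[Oxt80]{oxtoby}
J.~C. Oxtoby, \emph{Measure and category}, second edition, Springer, 1980.

\bibitem[PM97]{ricardo}
R.~P\'erez-Marco, \emph{Siegel disks with quasi-analytic boundary}, preprint, Universit\'e Paris-Sud, 1997.

\end{thebibliography}

\end{document}
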